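\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{The Moment Phase Diagram of the Parabolic Anderson Model\\ in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic Anderson model on $\mathbb H^d$ with a Gaussian noise that is white in time and whose spatial covariance decays like $\rho^{-\alpha}$. Geng and Ouyang found the order of growth of the second moment for sufficiently small inverse temperature $\beta$ when $\alpha\ne1$, and for sufficiently large $\beta$.

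For stationary noise we determine the growth of the $p$-th moment for every real $p>1$, every $\alpha>0$ and every $\beta>0$. There is exactly one critical value $\beta_p$. Below it the moment has log-normal asymptotics with an explicit constant, and this part does not require stationarity. At $\beta_p$ an extra factor $t$ appears. Above it the moment is comparable to an exponential. We also treat $p<1$ and the almost sure behavior of the polymer partition function, except at one value of $\beta$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix $d\ge2$, let $M=\mathbb H^d$ be the hyperbolic space of curvature $-1$ with distance $\rho$ and Laplacian $\Delta$, and put $v=d-1$. This paper concerns the It\^o solution of the parabolic Anderson model
\begin{equation}\label{pam}
\partial_tu=\Delta u+\beta u\dot W,\qquad u(0,\cdot)\equiv1,\qquad \E[W(s,x)W(t,y)]=(s\wedge t)f(x,y),
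\end{equation}
where $W$ is a centered Gaussian field and $\beta>0$. The covariance $f$ is bounded, continuous and not identically zero. We assume that for some $\alpha>0$ both
\[
A_-=\liminf_{\rho(x,y)\to\infty}\rho(x,y)^\alpha f(x,y)\quad\text{and}\quad A_+=\limsup_{\rho(x,y)\to\infty}\rho(x,y)^\alpha f(x,y)
\]
are finite. We call $f$ \emph{stationary} if $f(x,y)=F(\rho(x,y))$. Stationary examples with $A_-=A_+>0$ exist for every $\alpha$ \cite[Section 4]{GO}. Fix any $o\in M$ and write $m_p(t)=\E[u(t,o)^p]$.

In Euclidean space of dimension at least three, the decay exponent that separates the regimes is $\alpha=2$ (see \cite{La}). Geng and Ouyang \cite{GO} showed that on $M$ it is $\alpha=1$. Their results are as follows.
\begin{itemize}
\item[\bf (i)] If $\alpha>1$ and $\beta$ is small enough, then $m_2$ is bounded.
\item[\bf (ii)] If $\alpha<1$, $A_->0$ and $\beta$ is small enough, then $\log m_2(t)\asymp t^{1-\alpha}$.
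\item[\bf (iii)] If $\beta$ is large enough, then $m_2$ grows exponentially.
\end{itemize}
These statements leave a window of temperatures in which further phases could occur. They also leave open the case $\alpha=1$, the constant in (ii), and the other moments.

The following heuristic suggests the full picture. Independent Brownian paths on $M$ separate at speed $2v$. Once they have separated, all pairs see nearly the same covariance $f\approx A(2vs)^{-\alpha}$ at time $s$. The noise then acts as one common Gaussian variable, and $u$ should have log-normal moments. The competing scenario is that the paths stay bound together, which gives exponential growth if $\beta$ is large. At the threshold, staying bound costs nothing, and the free choice of the time of separation should contribute a factor $t$.

To state the results, set
\[
\kappa_p=\frac{p(p-1)}2,\qquad V(t)=\int_1^t\frac{ds}{(2vs)^\alpha},\qquad \gamma_p(\beta)=\limsup_{t\to\infty}\frac{\log m_p(t)}t .
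\]
For $p>1$ let $\beta_p=\sup\{\beta\ge0:\gamma_p(\beta)=0\}$. Let $\beta_1=\sup_{p>1}\beta_p$, and put $\beta_p=\beta_1$ for $p<1$. The first theorem excludes any intermediate phase. It assumes neither stationarity nor positivity of $f$.

\begin{thm}\label{thm1}
\begin{itemize}
\item[(a)] For $p>1$ one has $v^2/(2p\|f\|_\infty)\le\beta_p^2<\infty$, and $\gamma_p(\beta)>0$ if and only if $\beta>\beta_p$. The map $p\mapsto\beta_p$ is continuous and strictly decreasing on $(1,\infty)$.
\item[(b)] Let $p\in\mathbb R\setminus\{0,1\}$ and $\beta<\beta_p$. Then every limit point, as $t\to\infty$, of
\[
\frac{(2vt)^\alpha}{\kappa_p\beta^2}\,\frac{d}{dt}\log m_p(t)
\]
lies in $[A_-,A_+]$.
\end{itemize}
\end{thm}

The second theorem covers the remaining temperatures.

\begin{thm}\label{thm2}
Let $f$ be stationary and $p>1$.
\begin{itemize}
\item[(a)] If $\beta>\beta_p$, then $e^{\gamma_p(\beta)t}\le m_p(t)\le Ce^{\gamma_p(\beta)t}$ for all $t\ge0$.
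\item[(b)] Let $\beta=\beta_p$ and $A_->0$. If $\alpha>1$, then $m_p(t)\asymp t$. If $\alpha\le1$, then every limit point of
\[
\frac{\log m_p(t)-\log t}{\kappa_p\beta^2V(t)}
\]
lies in $[A_-,A_+]$.
\item[(c)] One has $\gamma_2(\beta)=\max\{0,\Lambda(\beta)\}$, where $\Lambda(\beta)$ is the top of the $L^2$-spectrum of $2\Delta+\beta^2f(o,\cdot)$. Thus
\[
\beta_2^2=\inf\Big\{2\int_M|\nabla\phi|^2:\ \phi\in C_c^\infty(M),\ \int_Mf(o,\cdot)\phi^2=1\Big\}.
\]
\end{itemize}
\end{thm}

In particular, suppose that $F(r)\sim Ar^{-\alpha}$ with $A>0$, and put $\chi=\kappa_p\beta^2A(2v)^{-\alpha}$. For every real $p>1$, the moment $m_p(t)$ behaves as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
 &\beta<\beta_p&\beta=\beta_p&\beta>\beta_p\\\hline
\alpha<1&\exp\big(\frac{\chi+o(1)}{1-\alpha}t^{1-\alpha}\big)&\exp\big(\frac{\chi+o(1)}{1-\alpha}t^{1-\alpha}\big)&\asymp e^{\gamma_p(\beta)t}\\
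\alpha=1&t^{\chi+o(1)}&t^{1+\chi+o(1)}&\asymp e^{\gamma_p(\beta)t}\\
\alpha>1&\text{finite limit}&\asymp t&\asymp e^{\gamma_p(\beta)t}
\end{array}
\]

Geng and Ouyang also asked whether their sub-exponential phase is reflected in the associated directed polymer. Let $Z_t$ be the normalized partition function of the polymer started at $o$ (Section \ref{sec:rep}). For each $t$ it has the law of $u(t,o)$.

\begin{thm}\label{thm3}
\begin{itemize}
\item[(a)] Let $\beta<\beta_1$. If $\alpha>1$, then $Z_t$ converges a.s.\ to a strictly positive limit. If $\alpha\le1$ and $A_->0$, then a.s.\ every limit point of $-2\log Z_t/(\beta^2V(t))$ lies in $[A_-,A_+]$.
\item[(b)] If $f$ is stationary, then $\beta_1<\infty$. For $\beta>\beta_1$ one has $\limsup_{t\to\infty}t^{-1}\log Z_t<0$ a.s., and $\kappa_p^{-1}\log m_p(t)\asymp t$ for every $p<1$, $p\ne0$.
\end{itemize}
\end{thm}

So for $\alpha\le1$ there is a whole interval of temperatures on which $Z_t\to0$ although the free energy vanishes. This cannot happen on $\mathbb Z^d$ with an independent bounded environment \cite{JL2}.

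Two cases are not settled here: $\beta=\beta_1$ for moments of order $p<1$ and for the almost sure behavior, and the precise growth at $\beta\ge\beta_p$ for non-stationary $f$.

\begin{rem}[Related work]
Moment bounds on Cartan--Hadamard manifolds were obtained in \cite{BCO}, invariant fields are related to the Martin boundary in \cite{HC}, and polymers on general graphs are studied in \cite{CSZ}. The closest analogue of our results is due to Junk and Lacoin \cite{JL1}. For the polymer on $\mathbb Z^d$ in weak disorder, they prove that the thresholds for boundedness and for exponential growth of moments coincide, and that the critical moment is $O(n)$. They conjecture its growth exponent, which should equal $1$ in high dimension. Theorem \ref{thm2}(b) with $\alpha>1$ proves the hyperbolic counterpart of this prediction.
\end{rem}

\begin{rem}[Sources of the methods]
We use Kahane's interpolation \cite{Ka}, Nelson's hypercontractivity \cite{Ne} and a convexity theorem of W.-K.~Chen \cite{WC}. Noise operators and sums of $p$-th powers of point-to-point partition functions were used for lattice polymers by Junk \cite{Ju1,Ju2}. The boundary functional in Section \ref{sec:key} is modelled on Herz's treatment of the Kunze--Stein phenomenon \cite{He}. Section \ref{sec:low} adapts the entropy criterion of Kahane and Peyri\`ere \cite{KP} and the fractional moment method of Comets and Vargas \cite{CV}.
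\end{rem}

\section{Subcritical estimates}

This section contains the proofs of Theorems \ref{thm1} and \ref{thm3}(a). Positive constants $c,C$ may depend on $d,f,\beta$ and on fixed parameters, but not on the running time, points or measures. We write $|\nu|$ for the mass of a measure, $\nu(h)=\int h\,d\nu$, and $\|\cdot\|_p$ for the $L^p$-norm with respect to the noise.

\subsection{Representations and Gaussian inequalities}\label{sec:rep}

Let $B$ be Brownian motion with generator $\Delta$, semigroup $P_t$ and heat kernel $k_t$. Its law and expectation are denoted by $\mathbb P,\mathbb E$, and it starts at $o$ unless stated otherwise. Define random kernels
\[
\zeta_{s,t}(x,dy)=\mathbb E\Big[\exp\Big(\beta\int_s^tW(dr,B_r)-\frac{\beta^2}2\int_s^tf(B_r,B_r)dr\Big);\,B_t\in dy\ \Big|\ B_s=x\Big].
\]
They have mean $P_{t-s}$, are independent over disjoint time intervals, and satisfy $\zeta_{r,s}\zeta_{s,t}=\zeta_{r,t}$. Put $\zeta_t=\zeta_{0,t}(o,\cdot)$ and $Z_t=|\zeta_t|$. By the Feynman--Kac formula (see \cite[Section 2.1]{GO}) and time reversal, $u(t,o)$ has the law of $Z_t$.

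More generally, let $Q$ be a finite nonzero measure on $C([0,t],M)$, and let $X$ be a centered Gaussian field on this space with bounded continuous covariance $K$. Put $\cM_K(d\omega)=e^{X(\omega)-K(\omega,\omega)/2}Q(d\omega)$. For our model $K(\omega,\omega')=\beta^2\int_0^tf(\omega_s,\omega_s')ds$.

\begin{lem}\label{lem:gauss}
\begin{itemize}
\item[(i)] Let $K_s=K_0+\int_0^s\dot K_r\,dr$ be covariances, with $\dot K$ bounded and jointly continuous. For real $p$,
\[
\E|\cM_{K_s}|^p=\E|\cM_{K_0}|^p+\kappa_p\int_0^s\E\Big[|\cM_{K_r}|^{p-2}\iint\dot K_r\,d\cM_{K_r}d\cM_{K_r}\Big]dr .
\]
\item[(ii)] If $0<\theta<1<p$ and $q=1+\theta(p-1)$, then $\big\||\cM_{\theta K}|\big\|_p\le\big\||\cM_K|\big\|_q$.
\item[(iii)] The function $p\mapsto p^{-1}\log\E|\cM_K|^p$, extended continuously at $0$, is convex on $\mathbb R$.
\end{itemize}
\end{lem}

\begin{proof}
First let $Q$ have finite support. Part (i) is Kahane's formula. It follows from the identity $\frac d{ds}\E\Phi(X_s)=\frac12\sum_{i,j}\dot K_{s,ij}\E\,\partial_{ij}\Phi(X_s)$ for Gaussian vectors, the normalization cancelling the diagonal terms. Part (ii) is Nelson's inequality \cite{Ne}, because the Ornstein--Uhlenbeck operator with correlation $\sqrt\theta$ maps $|\cM_K|$ to $|\cM_{\theta K}|$. For (iii), \cite[Theorem 1]{WC} states that $p\mapsto p^{-1}\log\E e^{pG(g)}$ is convex on $\mathbb R$ whenever $g$ is a standard Gaussian vector and $G$ is a convex function with $\E e^{pG(g)}<\infty$ for all $p>0$. It applies to $G=\log|\cM_K|$.

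In general, normalize $Q$ and replace it by the empirical measure of $n$ independent samples. The masses and double integrals converge by the law of large numbers. Jensen's inequality bounds every real moment of the mass uniformly in $n$, so the three statements pass to the limit.
\end{proof}

Part (i) gives
\begin{equation}\label{ode}
m_p'(t)=\kappa_p\beta^2\,\E[Z_t^pI_t],\qquad I_t=Z_t^{-2}\iint f\,d\zeta_t\,d\zeta_t\in[0,\|f\|_\infty].
\end{equation}
It also gives, for $p\ge1$ and $b\in\mathbb R$,
\begin{equation}\label{kahane}
K'\le K+b\quad\Longrightarrow\quad\E|\cM_{K'}|^p\le e^{\kappa_pb}\,\E|\cM_K|^p ,
\end{equation}
and it shows that adding a covariance to $K$ cannot decrease the $p$-th moment. For $p\ge1$ and any $Q$ we therefore have two comparison rules.
\begin{itemize}
\item[(C1)] Raising $\beta$ to $\beta'$ multiplies the $p$-th moment of the mass by a factor between $1$ and $\exp(\kappa_p(\beta'^2-\beta^2)\|f\|_\infty t)$.
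\item[(C2)] Switching on the noise during a time interval of length $T$ multiplies it by a factor between $1$ and $\exp(\kappa_p\beta^2\|f\|_\infty T)$.
\end{itemize}

\subsection{Geometric estimates}

Let $D_x$ be the open unit ball around $x$. We scale the volume $dx$ so that $D_x$ has volume one. By \cite[Theorem 3.1]{DM}, uniformly in $t>0$ and $r=\rho(x,y)$,
\begin{equation}\label{hk}
k_t(x,y)\asymp t^{-d/2}(1+r+t)^{\frac{d-3}2}(1+r)\exp\Big(-\frac{(r+vt)^2}{4t}\Big).
\end{equation}
In polar coordinates this shows that, for $t\ge1$, the density of $(\rho(o,B_t)-vt)/\sqrt t$ at $s$ is at most $C(1+|s|)^{v/2}e^{-s^2/4}$. The following consequences are immediate:
\begin{gather}
\mathbb P(|\rho(o,B_t)-vt|>\delta t)\le Ce^{-c_\delta t},\qquad \sup_{x,y}k_t(x,y)\le Ce^{-v^2t/4}\qquad(t\ge1),\label{hk1}\\
k_2(y,\cdot)\ge c\,k_1(x,\cdot)\quad(y\in D_x),\qquad \int k_t(o,y)\log k_t(o,y)\,dy=-v^2t+o(t).\label{hk2}
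\end{gather}
If $x,y$ are at distances $r_1,r_2$ from $o$ and form the angle $\vartheta$ at $o$, the law of cosines gives $\cosh\rho(x,y)\ge\cosh(r_1+r_2)\sin^2(\vartheta/2)$. Hence
\begin{equation}\label{tri}
r_1+r_2+2\log\vartheta-C\le\rho(x,y)\le r_1+r_2 .
\end{equation}

We measure the local concentration of a finite measure $\nu$ by
\[
S_q(\nu)=\int_M\nu(D_x)^q\,dx\le|\nu|^q\quad(q\ge1),\qquad\text{and we put}\quad a_q(t)=\E S_q(\zeta_t)\le m_q(t).
\]

\begin{lem}\label{lem:local}
For every finite measure $\nu$ and $R>0$,
\begin{equation}\label{S2}
S_2(\nu)\le\nu^{\otimes2}(\rho\le2),\qquad\nu^{\otimes2}(\rho\le R)\le C_RS_2(\nu).
\end{equation}
For $p>1$ and $\eps>0$,
\begin{equation}\label{overlap}
|\nu|^{p-2}\iint|f|\,d\nu\,d\nu\le\eps|\nu|^p+C_\eps S_p(\nu).
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from Fubini's theorem. For the second,
\[
\nu^{\otimes2}(\rho\le R)\le\iint_{\rho(x,x')\le R+2}\nu(D_x)\nu(D_{x'})\,dx\,dx'\le C_RS_2(\nu).
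\]
For \eqref{overlap} assume $|\nu|=1$. Since $f$ vanishes at infinity, the left side is at most $\eps/2+C_\eps S_2(\nu)$. Also $S_2(\nu)\le\eta+\eta^{-p}S_p(\nu)$ for each $\eta>0$, because $s^2\le\eta s+\eta^{-p}s^p$ on $[0,1]$. Take $\eta$ small.
\end{proof}

By \eqref{ode} and \eqref{overlap}, for $p>1$ and every $\eps>0$,
\begin{equation}\label{gron}
m_p'\le\eps m_p+C_\eps a_p,\qquad\text{and hence}\qquad\gamma_p=\max\Big\{0,\ \limsup_{t\to\infty}\frac{\log a_p(t)}t\Big\}.
\end{equation}

\subsection{The critical values}

\begin{lem}\label{lem:strict}
If $1<q<p$ and $\gamma_p(\beta)=0$, then $a_q(t)$ decays exponentially.
\end{lem}

\begin{proof}
Write $q=1-\theta+\theta p$ and $\pi_x=\mathbb P(B_t\in D_x)$, so that $\int\pi_x\,dx=1$. Lemma \ref{lem:gauss}(iii), at the exponents $1,q,p$, yields
\[
\E\zeta_t(D_x)^q\le\pi_x^{(1-\theta)q}\big(\E\zeta_t(D_x)^p\big)^\sigma,\qquad\sigma=\theta q/p\in(0,1).
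\]
Here $(1-\theta)q=1-\sigma+\eta$ with $\eta=\theta(1-\theta)(p-1)^2/p>0$. H\"older's inequality in $x$ gives $a_q(t)\le(\sup_x\pi_x)^\eta a_p(t)^\sigma$. Now use \eqref{hk1} and $a_p(t)\le m_p(t)=e^{o(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
By (C1), $\gamma_p$ is continuous and nondecreasing in $\beta$. So $\gamma_p(\beta)=0$ exactly when $\beta\le\beta_p$. By (C2) and \eqref{hk1},
\[
a_p(t)\le e^{\kappa_p\beta^2\|f\|_\infty t}\int\pi_x^p\,dx\le C\exp\Big(\kappa_p\beta^2\|f\|_\infty t-\frac{(p-1)v^2t}4\Big),
\]
and \eqref{gron} gives the lower bound on $\beta_p$.

Choose a ball $O$ with $f\ge c$ on $O\times O$. The paths that stay in $O$ during $[1,t]$ have probability at least $e^{-Ct}$, and $K\ge\beta^2(ct-C)$ on pairs of such paths. These constants do not depend on $\beta$. Now \eqref{kahane} with $K'=0$ gives $\gamma_p\ge\kappa_p\beta^2c-pC$, so $\beta_p<\infty$.

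Let $1<q<p$. By Lemma \ref{lem:strict} and (C1), $a_q$ decays exponentially for $\beta$ slightly larger than $\beta_p$. Thus $\beta_q>\beta_p$ by \eqref{gron}. Lemma \ref{lem:gauss}(ii) gives $(p-1)\beta_p^2\ge(q-1)\beta_q^2$. These two inequalities imply continuity.
\end{proof}

\subsection{Reduction to an estimate on narrow cones}

Fix $\delta\in(0,v/5)$ and let $t$ be large. Put $U_0=\{x:|\rho(o,x)-vt|>\delta t\}$. Choose a maximal $e^{-\delta t}$-separated set of directions at $o$, and let $U_1,\dots,U_N$ be the cones of angular radius $2e^{-\delta t}$ around them. These sets have three properties.
\begin{itemize}
\item Their overlap is bounded by a constant depending only on $d$.
\item Every cone at $o$ of angular radius $e^{-\delta t}$ lies in one of $U_1,\dots,U_N$.
\item By \eqref{hk1} and rotational symmetry, $\mathbb P(B_t\in U_i)\le e^{-ct}$ for $0\le i\le N$.
\end{itemize}
Set $X_t=\max_{0\le i\le N}\zeta_t(U_i)$. The whole subcritical phase is controlled by the next lemma.

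\begin{lem}\label{lem:cone}
If $p>1$ and $\beta<\beta_p$, then $\|X_t\|_p\le e^{-ct}$ for all large $t$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Choose $p_0>1$ with $p_0\ge p$ and $\beta<\beta_{p_0}$. The function $r\mapsto r^{-1}\log m_r(t)$ is nondecreasing and convex. It vanishes at $1$ and is $o(t)$ at $p_0$. Therefore
\begin{equation}\label{subexp}
m_r(t)=e^{o(t)}\qquad\text{for every real }r\le p_0 .
\end{equation}

Let $b_t=Z_t^{-2}\zeta_t^{\otimes2}(|\rho-2vt|>5\delta t)$. By \eqref{tri}, a pair counted in $b_t$ either has a point in $U_0$ or forms an angle at most $e^{-\delta t}$ at $o$. Hence $b_t\le3X_t/Z_t$. Let $p_0'$ be the conjugate exponent of $p_0$. For $r\le p_0$ we have $(r-1)p_0'\le p_0$, so Lemma \ref{lem:cone} and \eqref{subexp} give
\begin{equation}\label{bad}
\E[Z_t^rb_t]\le3\|X_t\|_{p_0}\|Z_t^{r-1}\|_{p_0'}\le e^{-ct}\qquad\text{for large }t.
\end{equation}
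Given $\eps>0$, we can take $\delta$ so small that for large $t$
\begin{equation}\label{sand}
\frac{A_--\eps}{(2vt)^\alpha}-Cb_t\le I_t\le\frac{A_++\eps}{(2vt)^\alpha}+Cb_t .
\end{equation}
Insert this in \eqref{ode} and divide by $\kappa_p\beta^2m_p(t)$. By \eqref{subexp} and \eqref{bad}, the terms containing $b_t$ are exponentially small. Since $\eps$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
By It\^o's formula, $\log Z_t=\mathcal L_t-\frac12\langle\mathcal L\rangle_t$, where $\mathcal L$ is a continuous martingale with $\langle\mathcal L\rangle_t=\beta^2\int_0^tI_s\,ds$. Estimate \eqref{bad} with $r=0$ shows that $\int^\infty b_t\,dt<\infty$ a.s. If $\alpha>1$, then \eqref{sand} gives $\langle\mathcal L\rangle_\infty<\infty$, so $\log Z_t$ converges. If $\alpha\le1$ and $A_->0$, it shows that the limit points of $\langle\mathcal L\rangle_t/(\beta^2V(t))$ lie in $[A_-,A_+]$. In that case $\langle\mathcal L\rangle_t\to\infty$, so $\mathcal L_t=o(\langle\mathcal L\rangle_t)$.
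\end{proof}

\subsection{Proof of Lemma \ref{lem:cone}}

Let $\zeta_t^*$ and $Z_t^*$ be the objects at inverse temperature $\beta_p$, so that $\|Z_t^*\|_p=e^{o(t)}$. Put $q=1+(p-1)\beta^2/\beta_p^2\in(1,p)$. By Lemma \ref{lem:gauss}(ii),
\[
\E X_t^p\le\sum_i\|\zeta_t(U_i)\|_p^p\le\sum_i\|\zeta_t^*(U_i)\|_q^p\le\max_i\|\zeta_t^*(U_i)\|_q^{p-q}\cdot\E\sum_i\zeta_t^*(U_i)^q .
\]
The overlap is bounded, so the last factor is at most $C\E(Z_t^*)^q=e^{o(t)}$. Define $\eta\in(0,1)$ by $1/q=\eta+(1-\eta)/p$. Uniformly in $i$, H\"older's inequality gives
\[
\|\zeta_t^*(U_i)\|_q\le\mathbb P(B_t\in U_i)^\eta\,\|Z_t^*\|_p^{1-\eta}\le e^{-c\eta t+o(t)} .
\]
This proves the lemma.\qed

\section{Critical and supercritical estimates}

We now prove Theorem \ref{thm2}. In this section $f$ is stationary and $p>1$.

\subsection{Growth above the critical point}

\begin{lem}\label{lem:super}
Let $\beta>0$.
\begin{itemize}
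\item[(i)] If $\nu$ is carried by a unit ball, then $\E|\nu\zeta_{0,t}|^p\ge c|\nu|^pm_p(t)$ for all $t\ge0$.
\item[(ii)] For $s\ge0$ and $t\ge1$ one has $a_p(s+t+1)\ge c\,a_p(s)a_p(t)$.
\item[(iii)] For $t\ge0$ one has $a_p(t)\le Ce^{\gamma_pt}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Theta$ denote either $|\cdot|^p$ or $S_p$. Let $\nu$ be carried by $D_x$ and let $t\ge1$. We remove the noise on $[0,2]$, use $\nu P_2\ge c|\nu|\delta_xP_1$ from \eqref{hk2}, shift time, and restore the noise on $[0,1]$. By (C2) and stationarity,
\begin{equation}\label{harn}
\E\Theta(\nu\zeta_{0,t+1})\ge\E\Theta(\nu P_2\zeta_{2,t+1})\ge c|\nu|^p\,\E\Theta(\delta_xP_1\zeta_{1,t})\ge c|\nu|^p\,\E\Theta(\zeta_t).
\end{equation}
Since $m_p(t)\ge c\,m_p(t+1)$, this proves (i) for times at least $2$. For smaller times use Jensen's inequality.

Take a maximal $1$-separated set $\{x_i\}$ and a partition of $M$ into sets $O_i\subset D_{x_i}$. Each unit ball meets boundedly many $O_i$, so $S_p(\nu)\le C\sum_i\nu(O_i)^p$ for every finite $\nu$. The functional $S_p$ is superadditive. Applying \eqref{harn} to the restrictions of $\nu$ to the $O_i$ therefore gives $\E S_p(\nu\zeta_{0,t+1})\ge cS_p(\nu)a_p(t)$. Part (ii) follows by conditioning on $\nu=\zeta_s$.

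By (ii), $\tilde a(t)=c\,a_p(t-1)$ is supermultiplicative on $[2,\infty)$. Hence $\tilde a(t)^n\le\tilde a(nt)\le c\,m_p(nt)$, and letting $n\to\infty$ gives $\tilde a(t)\le e^{\gamma_pt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(a) and (c)]
Minkowski's inequality and stationarity give $m_p(s+t)\le m_p(s)m_p(t)$. Hence $m_p(t)\ge e^{\gamma_pt}$. If $\gamma_p>0$, then \eqref{gron} and Lemma \ref{lem:super}(iii) give $m_p'\le\frac12\gamma_pm_p+Ce^{\gamma_pt}$. Integrating proves (a).

For (c), let $\tilde B$ be an independent copy of $B$. Integrating out the noise gives
\[
a_2(t)=\mathbb E\Big[e^{\beta^2\int_0^tf(B_s,\tilde B_s)ds}\operatorname{vol}(D_{B_t}\cap D_{\tilde B_t})\Big].
\]
The process $\rho(B_t,\tilde B_t)$ has the law of $\rho(o,B_{2t})$. So $a_2(t)=e^{tH}\psi(o)$, where $H=2\Delta+\beta^2f(o,\cdot)$ and $\psi(x)=\operatorname{vol}(D_o\cap D_x)$. The exponential rate of this quantity is at most $\Lambda(\beta)$, because $e^H$ maps $L^2$ to $L^\infty$. It is at least the top Dirichlet eigenvalue of $H$ on any ball around $o$, because $e^H\psi$ is strictly positive and continuous. These eigenvalues increase to $\Lambda(\beta)$. Now \eqref{gron} gives $\gamma_2=\max\{0,\Lambda\}$, and the variational principle gives the formula for $\beta_2$.
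\end{proof}

\subsection{Reduction of the critical case to local moments}

At $\beta_p$ we compare the model with subcritical ones by changing the covariance at an intermediate time. This requires the following estimate, which is proved in Section \ref{sec:key}.

\begin{lem}\label{lem:key}
Let $\beta=\beta_p$. Then $\inf_{t\ge0}a_p(t)>0$, and $\sup_{t\ge0}\E[Z_t^{p-q}S_q(\zeta_t)]<\infty$ for every $q\in(1,p]$.
\end{lem}

We also use the Poisson kernel $\cP(x,\xi)$, where $\xi\in\partial M$ and $d\xi$ is the uniform probability measure seen from $o$. It satisfies $\cP(o,\xi)=1$ and $\int\cP(x,\xi)\,d\xi=1$. In half-space coordinates with $\xi=\infty$ it is a constant multiple of the $v$-th power of the height. In particular $\log\cP(\cdot,\xi)$ is $v$-Lipschitz, and
\begin{equation}\label{eig}
P_t\,\cP(\cdot,\xi)^s=e^{-v^2s(1-s)t}\,\cP(\cdot,\xi)^s .
\end{equation}

\begin{lem}\label{lem:pos}
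If $A_->0$, then $\iint f\,d\nu\,d\nu\ge cS_2(\nu)$ for every finite measure $\nu$.
\end{lem}

\begin{proof}
For $F\ge0$ one could argue directly. In general we use the Bochner--Godement theorem for $\mathbb H^d$ (see \cite{FH}). It gives $F=\int\varphi_s\,\sigma(ds)$ for a finite positive measure $\sigma$ on $[0,\frac12]\cup(\frac12+i(0,\infty))$. Here the spherical functions $\varphi_s(\rho(o,x))=\int\cP(x,\xi)^sd\xi$ define stationary covariances.

If $\operatorname{Re}s=\frac12$, then $|\varphi_s|\le\varphi_{1/2}$, which decays exponentially. As $A_->0$, the measure $\sigma$ must charge $[0,\frac12]$. Thus $F_1=\int_{[0,1/2]}\varphi_s\,\sigma(ds)$ is continuous and strictly positive, and $F-F_1$ defines a covariance. Hence $\iint f\,d\nu\,d\nu\ge\min_{[0,2]}F_1\cdot\nu^{\otimes2}(\rho\le2)$, and \eqref{S2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $\beta=\beta_p$, and let $g$ be another stationary covariance satisfying our standing assumptions. Denote by $\tilde m$ the $p$-th moment of the model with covariance $g$ and the same $\beta$.

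Consider the noise with covariance $f$ on $[0,s]$ and $g$ on $[s,t]$. The time-$s$ marginal of the corresponding measure on paths is $\nu_s(dx)=\tilde Z(x)\zeta_s(dx)$. Here $\tilde Z(x)$ is the partition function from $(s,x)$ to time $t$ in the $g$-noise. It is independent of $\zeta_s$, and $\E\tilde Z(x)^p=\tilde m(t-s)$. Lemma \ref{lem:gauss}(i), with $s$ as the parameter, gives
\begin{equation}\label{switch}
m_p(t)=\tilde m(t)+\kappa_p\beta^2\int_0^t\E\Big[|\nu_s|^{p-2}\iint(f-g)\,d\nu_s\,d\nu_s\Big]ds .
\end{equation}

\emph{Step 1: the local term.} For $q>1$ put
\[
J_q=\E\big[|\nu_s|^{p-q}S_q(\nu_s)\big]=\E\int|\nu_s|^p\Big(\frac{\nu_s(D_x)}{|\nu_s|}\Big)^qdx .
\]
This is nonincreasing and log-convex in $q$. We claim that
\begin{equation}\label{J2}
J_2\asymp\tilde m(t-s)\qquad\text{uniformly in }0\le s\le t .
\end{equation}
For $q\le p$, the inequalities of H\"older and Minkowski give
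\[
\E\big[|\nu_s|^{p-q}\nu_s(D_x)^q\,\big|\,\zeta_s\big]\le Z_s^{p-q}\zeta_s(D_x)^q\,\tilde m(t-s).
\]
By Lemma \ref{lem:key}, $J_q\le C\tilde m(t-s)$ for $q\in(1,p]$, and hence for all $q>1$. Lemma \ref{lem:super}(i), applied to $g$, and Lemma \ref{lem:key} give $J_p\ge c\,a_p(s)\tilde m(t-s)\ge c\,\tilde m(t-s)$. If $p\ge2$, then $J_2\ge J_p$ and \eqref{J2} follows. If $p<2$, fix $q\in(1,p)$. Then $J_p\le J_q^\theta J_2^{1-\theta}$ for some $\theta\in(0,1)$, which again proves \eqref{J2}.

\emph{Step 2: upper bound.} Let $\Psi=\log\cosh\rho$. The kernel $e^{-r\Psi}$ is a covariance for each $r\ge0$ (see \cite{FH} and \cite[Section 4]{GO}). So for $\eps,R>0$,
\[
g=\frac{A_++\eps}{(R+\Psi)^\alpha}=\frac{A_++\eps}{\Gamma(\alpha)}\int_0^\infty e^{-r(R+\Psi)}r^{\alpha-1}dr
\]
is a covariance, and $\rho^\alpha g\to A_++\eps$. Take $R$ so large that $\beta^2<v^2/(2p\|g\|_\infty)$. By Theorem \ref{thm1}(a), $\beta$ is then subcritical for $g$.

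We have $f-g\le C\mathbf 1_{\{\rho\le R'\}}$ for some $R'$. Since $\tilde m$ is nondecreasing, \eqref{switch}, \eqref{S2} and \eqref{J2} yield
\[
m_p(t)\le C(1+t)\,\tilde m(t).
\]
By Theorem \ref{thm1}(b), $\tilde m$ is bounded if $\alpha>1$, and $\log\tilde m(t)\sim\kappa_p\beta^2(A_++\eps)V(t)$ if $\alpha\le1$. Letting $\eps\downarrow0$ gives the upper bounds.

\emph{Step 3: lower bound.} Take $g=(1-\eps)f$. Then $\tilde m$ is the moment of the original model at the subcritical value $\beta\sqrt{1-\eps}$. By \eqref{switch}, Lemma \ref{lem:pos} and \eqref{J2},
\[
m_p(t)\ge c_\eps\int_0^t\tilde m(s)\,ds\ge c_\eps\,\eps t\,\tilde m((1-\eps)t).
\]
As $\tilde m\ge1$, this settles the case $\alpha>1$. For $\alpha\le1$, Theorem \ref{thm1}(b) gives
\[
\liminf_{t\to\infty}\frac{\log\tilde m((1-\eps)t)}{\kappa_p\beta^2V(t)}\ge(1-\eps)^{2-\alpha}A_- ,
\]
and we let $\eps\downarrow0$.
\end{proof}

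\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Lemma \ref{lem:super} controls $a_p$ from above through supermultiplicativity. To control it from below we introduce a related quantity that is submultiplicative. For $q>1$ put
\[
h_\xi=\cP(\cdot,\xi)^{1/q},\qquad N_q(\nu)=\int_{\partial M}\nu(h_\xi)^q\,d\xi,\qquad n_q(t)=\E N_q(\zeta_t).
\]
By rotational symmetry, $n_q(t)=\E\zeta_t(h_\xi)^q$ for every $\xi$.

\emph{Step 1: properties valid for every $\beta$.} Since $\log h_\xi$ is Lipschitz and $\int h_\xi^q\,d\xi=1$, we have $\int S_q(h_\xi\nu)\,d\xi\asymp S_q(\nu)$. Combining this with $S_q(h_\xi\nu)\le\nu(h_\xi)^q$ and Minkowski's inequality, we get
\begin{equation}\label{NS}
cS_q(\nu)\le N_q(\nu)\le|\nu|^q .
\end{equation}
The isometries fixing $\xi$ act transitively on $M$ and multiply $h_\xi$ by constants. Hence $\|\zeta_{0,t}(x,h_\xi)\|_q=h_\xi(x)n_q(t)^{1/q}$, and Minkowski's inequality gives
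\begin{equation}\label{sub}
\E N_q(\nu\zeta_{0,t})\le n_q(t)N_q(\nu),\qquad n_q(s+t)\le n_q(s)n_q(t).
\end{equation}

Let $\lambda=v^2(q-1)/q^2>0$. By \eqref{eig}, $e^{\lambda t}h_\xi(B_t)$ is a martingale of mean one. Apply Lemma \ref{lem:gauss}(i) with $Q$ the corresponding Doob transform of $\mathbb P$, and then apply \eqref{overlap} to $h_\xi\zeta_t$. This gives
\[
(e^{q\lambda t}n_q)'\le e^{q\lambda t}\big(\eps n_q+C_\eps\E S_q(h_\xi\zeta_t)\big).
\]
Average over $\xi$ and take $\eps=(q-1)\lambda$. Then $n_q'\le-\lambda n_q+Ca_q$, so
\begin{equation}\label{duh}
n_q(t)\le e^{-\lambda t}+C\int_0^te^{-\lambda(t-s)}a_q(s)\,ds .
\end{equation}
The strict positivity of $\lambda$ is where negative curvature enters.

\emph{Step 2: the lower bound.} We claim that
\begin{equation}\label{nge1}
n_p(t)\ge1\qquad\text{for all }t\ge0\text{ and all }\beta\ge\beta_p .
\end{equation}
Otherwise $n_p(T)<1$ for some $T$, and by (C1) the same holds at some $\beta'>\beta$. At $\beta'$, \eqref{sub} and \eqref{NS} show that $a_p$ is bounded. Then $\gamma_p(\beta')=0$ by \eqref{gron}, which contradicts $\beta'>\beta_p$.

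From now on let $\beta=\beta_p$. By Lemma \ref{lem:super}(iii), $a_p\le C$, which is the case $q=p$ of the upper bound. By \eqref{duh} and \eqref{nge1}, there are $T,c>0$ such that for each $t\ge T$ some $s\in[t-T,t]$ satisfies $a_p(s)\ge c$. By Jensen's inequality $a_p(r)\ge S_p(\delta_oP_r)$, which is bounded below for $r$ in bounded intervals. Lemma \ref{lem:super}(ii) then gives $a_p(t+2)\ge c\,a_p(s)a_p(t+1-s)\ge c$. Thus $\inf a_p>0$.

\emph{Step 3: the upper bound for $1<q<p$.} Lemma \ref{lem:strict} and \eqref{duh} show that $n_q(t)\to0$. Fix $T$ with $n_q(T)\le\frac14$. Put $G(\nu)=|\nu|^{p-q}N_q(\nu)$ and $\nu'=\nu\zeta_{0,T}$. We claim that for every finite measure $\nu$,
\begin{equation}\label{drift}
\E G(\nu')\le\tfrac12G(\nu)+CS_p(\nu).
\end{equation}

By homogeneity we may assume $|\nu|=1$. By (C2) and \eqref{eig}, $\|\nu'(h_\xi)\|_{2q}\le C\nu(h_\xi)$, so $\|N_q(\nu')\|_2\le CN_q(\nu)$. Together with \eqref{sub} this yields
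\begin{equation}\label{Gb}
\E G(\nu')\le\Big(\tfrac14+C\big\||\nu'|^{p-q}-1\big\|_2\Big)G(\nu).
\end{equation}
Convolutions by radial kernels commute, and $P_s$ contracts $L^p(M)$. Hence $S_p(\nu P_s)\le S_p(\nu)$. With $B,\tilde B$ independent and started from $\nu$, \eqref{overlap} gives
\[
\E(|\nu'|-1)^2=\mathbb E\Big[e^{\beta^2\int_0^Tf(B_s,\tilde B_s)ds}-1\Big]\le C\int_0^T\!\!\iint|f|\,d(\nu P_s)^{\otimes2}ds\le\eps+C_\eps S_p(\nu)
\]
for every $\eps>0$. All positive moments of $|\nu'|$ are bounded uniformly in $\nu$. So there is $\eta>0$ such that the bracket in \eqref{Gb} is at most $\frac12$ whenever $S_p(\nu)\le\eta$. If instead $S_p(\nu)>\eta$, then $\E G(\nu')\le\E|\nu'|^p\le C\le C\eta^{-1}S_p(\nu)$. This proves \eqref{drift}.

Conditioning on $\zeta_t$, we obtain $\E G(\zeta_{t+T})\le\frac12\E G(\zeta_t)+Ca_p(t)$. Since $a_p$ is bounded and $\E G(\zeta_t)\le m_p(T)$ for $t\le T$, the function $\E G(\zeta_t)$ is bounded. By \eqref{NS} the lemma follows.\qed

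\section{Moments of order less than one}\label{sec:low}

It remains to prove Theorem \ref{thm3}(b), so $f$ is again stationary. For $Y\ge0$ write $\Ent(Y)=\E[Y\log Y]-\E Y\log\E Y$. This functional is convex and homogeneous of degree one.

\subsection{Finiteness of $\beta_1$}

Fix $\delta>0$. Partition $M$ into cells contained in the $\delta$-balls around the points of a maximal $\delta$-separated set. For $t=n\delta$, partition the path space into events $\mathcal A$ according to the cells visited at times $0,\delta,\dots,n\delta$. A ball of radius $r$ meets at most $C_\delta e^{vr}$ cells, and $\mathbb E\rho(o,B_\delta)<\infty$. So each step adds a bounded amount of entropy, and $-\sum_{\mathcal A}\mathbb P(\mathcal A)\log\mathbb P(\mathcal A)\le C_\delta t$.

Let $\cM$ be the random measure on paths with mass $Z_t$. Then $Z_t\log Z_t\ge\sum_{\mathcal A}\cM(\mathcal A)\log\cM(\mathcal A)$. Bound $\log\cM(\mathcal A)$ from below by Jensen's inequality under $\mathbb P(\cdot\,|\,\mathcal A)$, and integrate out the noise. This gives
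\[
\E[Z_t\log Z_t]\ge-C_\delta t+\beta^2\int_0^t\Big(\mathbb Ef(B_s,B_s')-\frac{F(0)}2\Big)ds ,
\]
where $B,B'$ are Brownian motions that lie in the same event $\mathcal A$ and are conditionally independent given it.

At times $k\delta$ the two paths are within distance $2\delta$. For small $\delta$, continuity of $F$ therefore gives $\mathbb Ef(B_s,B'_s)\ge\frac34F(0)$ for all $s$. Jensen's inequality also gives $\log m_p(t)\ge(p-1)\E[Z_t\log Z_t]$ for $p>1$. Hence $\beta_p^2\le4C_\delta/F(0)$ for every $p>1$, and $\beta_1<\infty$.

\subsection{Exponential decay for $\beta>\beta_1$}

Write $\zeta_{s,t}(x,dy)=z_{s,t}(x,y)\,dy$. The ratio $z_{s,t}(x,y)/k_{t-s}(x,y)$ is the partition function of a Brownian bridge. For fixed $t-s$, Jensen's inequality bounds each of its real moments uniformly in $x,y$. The same holds for $\zeta_{s,t}(x,D_y)/P_{t-s}(x,D_y)$.

\begin{lem}\label{lem:ent}
If $\beta>\beta_1$, there is $T$ such that $\E\int\zeta_T(dy)\log\zeta_{0,T}(x,D_y)\ge1$ for all $x\in D_o$.
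\end{lem}

\begin{proof}
Put $Y_t=\zeta_t(\cP(\cdot,\xi))$, which has mean one. At inverse temperature $\beta_1$, \eqref{nge1} gives $\E\zeta_t(\cP^{1/p})^p\ge1$ for all $p>1$, with equality at $p=1$. Differentiate at $p=1$. By \eqref{eig}, $\mathbb E[(\cP\log\cP)(B_t,\xi)]=v^2t$, so $\Ent(Y_t)\ge v^2t$.

Differentiating Lemma \ref{lem:gauss}(ii) at $p=1$ shows that $\Ent(Y_t)/\beta^2$ is nondecreasing in $\beta$. At the given $\beta$ we therefore have
\[
\frac{\beta^2}{\beta_1^2}v^2t\le\Ent(Y_t)\le\int\cP(y,\xi)\Ent(z_{0,t}(o,y))\,dy=\int\Ent(z_{0,t}(o,y))\,dy .
\]
The last step holds because $\Ent(z_{0,t}(o,y))$ is radial in $y$. By \eqref{hk2},
\begin{equation}\label{entinf}
\E\int z_{0,t}(o,y)\log z_{0,t}(o,y)\,dy\ge\Big(\frac{\beta^2}{\beta_1^2}-1\Big)v^2t-o(t)\longrightarrow\infty .
\end{equation}

For $t>2$, decompose both $z_{0,t}(o,y)$ and $\zeta_{0,t}(x,D_y)$ according to the positions at times $1$ and $t-1$. They share the middle factor $z_{1,t-1}$. The log-sum inequality and independence of the three time intervals give
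\begin{align*}
\E\int z_{0,t}(o,y)\log\frac{z_{0,t}(o,y)}{\zeta_{0,t}(x,D_y)}\,dy
&\le\E\int z_{0,1}(o,y)\log\frac{z_{0,1}(o,y)}{z_{0,1}(x,y)}\,dy\\
&\quad+\E\int z_{0,1}(o,y)\log\frac{z_{0,1}(o,y)}{\zeta_1(D_y)}\,dy .
\end{align*}
The right side does not depend on $t$. It is bounded uniformly in $x\in D_o$, by \eqref{hk} and the moment bounds noted before the lemma. Together with \eqref{entinf}, this proves the claim.
\end{proof}

Fix $T$ as in Lemma \ref{lem:ent}. By \eqref{hk} and the same moment bounds, $\E\int\zeta_T(dy)\,\zeta_{0,T}(x,D_y)^{\pm1/2}$ is bounded uniformly in $x\in D_o$. A second-order Taylor expansion in $\eps$ and stationarity now give $\eps\in(0,1)$ such that
\begin{equation}\label{contr}
\E\int\zeta_{0,T}(w,dy)\,\zeta_{0,T}(x,D_y)^{-\eps}\le1-\frac\eps2\qquad\text{whenever }x\in D_w .
\end{equation}

Define $L(\nu)=\int\nu(D_y)^{-\eps}\nu(dy)$, so that $L(\nu)\ge|\nu|^{1-\eps}$ and $L(\delta_o)=1$. Let $\nu'=\nu\zeta_{0,T}$. For $\nu$-almost every $w$, restricting $\nu$ to $D_w$ and applying Jensen's inequality gives
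\[
\nu'(D_y)^{-\eps}\le\nu(D_w)^{-1-\eps}\int_{D_w}\zeta_{0,T}(x,D_y)^{-\eps}\,\nu(dx).
\]
Integrate against $\nu(dw)\zeta_{0,T}(w,dy)$ and use \eqref{contr}. We obtain $\E L(\nu')\le(1-\eps/2)L(\nu)$, and by iteration
\[
m_{1-\eps}(nT)\le(1-\eps/2)^n .
\]

The process $Z_t^{1-\eps}$ is a supermartingale. So $m_{1-\eps}(t)$ decays exponentially, and the maximal inequality and the Borel--Cantelli lemma give $\limsup t^{-1}\log Z_t<0$ a.s. The function $p\mapsto\log m_p(t)$ is convex and vanishes at $0$ and $1$. Hence $\kappa_p^{-1}\log m_p(t)\ge c_pt$ for large $t$ and every $p<1$, $p\neq0$. The matching upper bound follows from \eqref{ode}. This completes the proof of Theorem \ref{thm3}.\qed

\end{document}
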